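\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gep}{\varepsilon}
\newcommand{\Tm}{T^{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of cutoff at the entropic time]{A short proof of cutoff at the entropic time\\ on covered expander graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

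\begin{abstract}
A random walk on $n$ points which is the image of a random walk on a group cannot mix before the entropic time $(\log n)/\fh$, where $\fh$ is the entropy rate on the group. Bordenave and Lacoin found spectral conditions under which cutoff occurs at this time, for anisotropic walks on Schreier graphs, for strongly convergent actions of groups with rapid decay, and for lifts of a base graph. We give a short self-contained proof of these three theorems, including the non-reversible cases. It rests on one application of Jensen's inequality, which bounds the entropy lost in $k$ steps by means of the operator whose coefficients are the square roots of the $k$-step probabilities.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the mixing time of a random walk on a large finite set on which a fixed group acts. Let $\cG$ be a finitely generated group acting on sets $V_n$ with $\#V_n=n$, where $n$ tends to infinity along some set of integers. Let $\bp$ be a finitely supported probability vector on $\cG$, and let $\gamma_1,\gamma_2,\dots$ be independent with law $\bp$. The walk on $\cG$, and the walk on $V_n$ started at $x$, are
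\[
\cX_t=\gamma_t\cdots\gamma_1\qquad\text{and}\qquad X_t=\cX_t\,x .
\]
Their laws are denoted by $\bp^{(t)}$ and $\nu_t$. With $\pi_n$ the uniform measure on $V_n$, the \emph{mixing time} is
\[
\Tm_n(x,\gep)=\inf\{t\ge 0:\|\nu_t-\pi_n\|_{\TV}<\gep\}.
\]
Write $H$ for Shannon entropy. By subadditivity, the \emph{entropy rate} \cite{Avez} satisfies
\begin{equation}\label{eq:h}
\fh=\lim_{k\to\infty}\frac{H(\cX_k)}{k}=\inf_{k\ge1}\frac{H(\cX_k)}{k}.
\end{equation}
We say that there is \emph{cutoff at the entropic time} if $\fh>0$ and, for every $\gep\in(0,1)$,
\[
\lim_{n\to\infty}\ \max_{x}\left|\frac{\Tm_n(x,\gep)}{\log n}-\frac1{\fh}\right|=0 .
\]

The conditions for cutoff are spectral. A finitely supported $f:\cG\to\bbR$ defines operators on $\ell^2(V_n)$ and on $\ell^2(\cG)$ by
\[
S_n(f)\ind_x=\sum_{g}f(g)\ind_{gx}\qquad\text{and}\qquad\lambda(f)\ind_h=\sum_g f(g)\ind_{gh}.
\]
Thus $\nu_t=S_n(\bp)^t\ind_x$. The operator $S_n(f)$ preserves the constants and their orthogonal complement $\ind^\perp$. We set
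\[
\sigma_n(f)=\|S_n(f)_{|\ind^\perp}\|\qquad\text{and}\qquad\varrho_{\bp}=\lim_{t\to\infty}\|\lambda(\bp)^t\|^{1/t},
\]
so that $\varrho_\bp$ is the spectral radius of $\lambda(\bp)$.

\subsection*{Cutoff for the simple random walk}
Lubetzky and Peres \cite{LP} proved that the simple random walk on non-bipartite $d$-regular Ramanujan graphs has cutoff at time $\frac{d}{d-2}\log_{d-1}n$, which is the entropic time of the $d$-regular tree. Random regular graphs had been treated before by Lubetzky and Sly \cite{LS}. Other proofs are due to Hermon \cite{Hermon}, to Bordenave and Lacoin \cite{BL} and to Ozawa \cite{Ozawa}, and Altschuler \cite{Alt} has recently replaced the spectral assumption by a combinatorial one. These arguments all use the spherical symmetry of the walk on the tree. The main results of \cite{BL}, which we now state, concern walks that lack this symmetry.

\subsection*{Cutoff for anisotropic random walks}
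Fix an involution $i\mapsto i^*$ of $[d]=\{1,\dots,d\}$ and let
\begin{equation}\label{eq:free}
\cG=\langle g_1,\dots,g_d\mid g_ig_{i^*}=\id\text{ for all }i\rangle .
\end{equation}
Its Cayley graph is the $d$-regular tree. An action of $\cG$ on $V_n$ is the same thing as a $d$-regular \emph{Schreier graph}, that is, a family of $d$ permutations of $V_n$ in which those labelled $i$ and $i^*$ are mutually inverse. A probability vector $\bp=(p_1,\dots,p_d)$ is viewed as a measure on the generators, and is called \emph{symmetric} if $p_i=p_{i^*}$ for all $i$. We assume that
\begin{equation}\label{eq:nondeg}
d\ge3\qquad\text{and}\qquad p_i+p_{i^*}>0\quad\text{for all }i\in[d].
\end{equation}
The spectral condition bears on a second vector $\bp'$. Let $a_i$ be the probability that $(\cX_t)$ ever visits $g_i$, and set
\begin{equation}\label{eq:pprime}
w_i=\frac{\sqrt{a_i}}{1-\sqrt{a_ia_{i^*}}},\qquad p'_i=\frac{w_i}{w_1+\dots+w_d}.
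\end{equation}

\begin{theorem}[\cite{BL}]\label{th:aniso}
Assume \eqref{eq:nondeg}. Then \eqref{eq:pprime} defines a probability vector $\bp'$ with the same support as $\bp$, which is symmetric if $\bp$ is. On any sequence of Schreier graphs such that
\begin{equation}\label{eq:raman}
\limsup_{t\to\infty}\ \limsup_{n\to\infty}\ \sigma_n(\bp'^{(t)})^{1/t}\le\varrho_{\bp'},
\end{equation}
the walk driven by $\bp$ has cutoff at the entropic time.
\end{theorem}

The vector $\bp'$ is the one found in \cite{BL}. The assumption made there is that $\sigma_n(\bp'^{(t)})\to\|\lambda(\bp')^t\|$ for every $t$, which implies \eqref{eq:raman}. For symmetric $\bp$, condition \eqref{eq:raman} is the asymptotic Ramanujan property $\limsup_n\sigma_n(\bp')\le\varrho_{\bp'}$.

\subsection*{Cutoff for covered random walks}
The second theorem allows other groups and arbitrary finite supports, and in exchange asks more of the actions.

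\begin{definition}
The group $\cG$ has the \emph{rapid decay (RD) property} if there is a constant $C$ such that $\|\lambda(f)\|\le C(1+R)^C\|f\|_2$ whenever $f\ge0$ is supported on elements of word length at most $R$. The actions on $V_n$ \emph{converge strongly} if $\sigma_n(f)\to\|\lambda(f)\|$ for every finitely supported $f\ge0$.
\end{definition}

Free groups have the RD property \cite{Haagerup}, and their uniformly random actions converge strongly in probability \cite{BC}.

\begin{theorem}[\cite{BL}]\label{th:covered}
Assume that $\cG$ has the RD property and that the actions converge strongly. For every finitely supported probability vector $\bp$ with $\varrho_\bp<1$, the walk driven by $\bp$ has cutoff at the entropic time.
\end{theorem}

The third theorem of \cite{BL} extends this to matrix-valued weights, and applies to lifts of a base graph. It is stated and proved in Section \ref{sec:color}.

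\subsection*{The method and its sources}
The proofs in \cite{BL} sample the walk at its successive exit times from translates of a level set of the Green function. They estimate these times with the Shannon--McMillan--Breiman theorem, bound the sampled chain in $\ell^2$, and return to the original chain by comparing hitting and mixing times. Theorem \ref{th:aniso} requires in addition a norm restricted to localized vectors and a quantitative study of the resolvent at the edge of the spectrum.

We use none of these steps. Jensen's inequality shows that, as long as $X_t$ is far from equilibrium,
\[
H(X_{t+k})-H(X_t)\ \ge\ k\fh-2\log\big(\sigma_n(f)+o(1)\big)\qquad\text{for any fixed } f\ge\sqrt{\bp^{(k)}} .
\]
It is therefore enough to find such an $f$ with $\sigma_n(f)$ subexponential in $k$. For Theorem \ref{th:covered} the square root itself will do, since it is a unit vector of $\ell^2(\cG)$. For Theorem \ref{th:aniso} we take a partial sum of a convergent geometric series in $\bp'$.

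The general scheme is Ozawa's \cite{Ozawa}: follow the entropy up to the time given by the lower bound, use that $\sqrt{\nu_t}$ is until then almost orthogonal to the constants, and finish with the spectral gap. His estimate of the increments rests on an exact computation for the simple random walk on the tree, and the inequality above is what replaces it. That inequality is a weighted form of the classical argument for Avez's bound $\fh\ge-2\log\varrho_\bp$. It has a close relative in the work of Anderson-Sackaney, de Laat, Samei and Wiersma \cite{ALSW} on groups with the RD property. They show that a stationary action whose Koopman representation is weakly contained in $\lambda$ has Furstenberg entropy $\fh$. Finally, the idea of comparing the square root of the Green function of $\bp$ with a truncated resolvent of $\bp'$ belongs to \cite{BL}. Our concern is the first order of the mixing time, and we do not revisit the refinements for the simple random walk which are also given in \cite{BL}.

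\subsection*{Organization of the paper}
Section \ref{sec:prel} proves two known estimates on mixing times. Section \ref{sec:covered} contains the entropy inequality, the resulting criterion for cutoff, and the proof of Theorem \ref{th:covered}. Theorem \ref{th:aniso} is proved in Section \ref{sec:aniso}, and matrix-valued weights are treated in Section \ref{sec:color}. Section \ref{sec:haag} recalls the proof of Haagerup's inequality.

\subsection*{Notation}
The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to counting measure, $\|\cdot\|$ is the operator norm on $\ell^2$, and $|g|$ is the word length of $g$. Transition operators act on laws, written as column vectors. The transposed convention amounts to inverting every increment and gives equivalent statements. Note that $\sigma_n$ is a seminorm, that it is submultiplicative under convolution, and that $\sigma_n(f)\le\|f\|_1$. All asymptotic estimates are uniform in the starting point.

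\section{Preliminaries}\label{sec:prel}

\subsection{The lower bound}
We express the entropic lower bound through the Hellinger affinity between a law $\nu$ on $V_n$ and $\pi_n$,
\[
\alpha(\nu)=\sum_{y\in V_n}\sqrt{\nu(y)/n}\ \ge\ \sum_{y\in V_n}\min(\nu(y),1/n)=1-\|\nu-\pi_n\|_{\TV}.
\]
The number $\alpha(\nu)$ is also the norm of the projection of the unit vector $\sqrt\nu$ onto the constants.

\begin{lemma}\label{le:lower}
If $c>0$ and $c\,\fh<1$, then $\max_{t\le c\log n}\alpha(\nu_t)\to0$. In particular, for every $\gep\in(0,1)$ we have $\Tm_n(x,\gep)>c\log n$ when $n$ is large.
\end{lemma}

\begin{proof}
Choose $k$ and $b$ with $H(\cX_k)<b<k/c$, and let $m=\lceil (c\log n)/k\rceil$. The blocks $\xi_j=\cX_{jk}\cX_{(j-1)k}^{-1}$ are independent with law $q=\bp^{(k)}$. By the law of large numbers, the event
\[
E=\{q(\xi_1)\cdots q(\xi_m)\ge e^{-mb}\}
\]
has probability tending to one. On $E$, the sequence $(\xi_1,\dots,\xi_m)$ takes at most $e^{mb}=o(n)$ values. For a given $t\le mk$, each of them leaves at most $(\#\supp\bp)^k$ possibilities for $X_t$. Hence there is a set $A\subset V_n$ with $\#A=o(n)$ and $\nu_t(A^c)\le\bbP(E^c)$. The Cauchy--Schwarz inequality on $A$ and on $A^c$ gives $\alpha(\nu_t)\le\sqrt{\#A/n}+\sqrt{\bbP(E^c)}\to0$.
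\end{proof}

\subsection{Mixing time from entropy}
A chain with a spectral gap mixes soon after its entropy is nearly maximal. The following is a discrete-time version of Salez's entropic upper bound \cite{Salez}; see also \cite[Section 2]{Ozawa}.

\begin{lemma}\label{le:finish}
Let $(Z_t)$ be a Markov chain on $N$ states started at $z$, with transition operator $K$ and invariant law $\pi$. Set $\Pi\psi=(\sum_y\psi(y))\pi$. If $\|K^s-\Pi\|\le1/e$, then for all $t\ge0$ and $\gep\in(0,1)$,
\[
\Tm(z,\gep)\le t+\frac{s}{\gep}\big(\log N-H(Z_t)+3\big).
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $Z_t$, let $D=\log N-H(Z_t)=\sum_y\nu(y)\log(N\nu(y))$, and let $j=\lfloor(D+3)/\gep\rfloor$. Write $\nu=\nu'+\nu''$, where $\nu''$ is the restriction of $\nu$ to $\{y:N\nu(y)>e^j\}$. Then $\|\nu'\|_2^2\le e^j/N$. Every term of the sum defining $D$ is at least $-1/N$, so $j\|\nu''\|_1\le D+1$. Since $K^{js}-\Pi=(K^s-\Pi)^j$,
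\[
\|K^{js}\nu-\pi\|_{\TV}=\tfrac12\|(K^{js}-\Pi)\nu\|_1\le\tfrac12\sqrt N e^{-j}\|\nu'\|_2+\|\nu''\|_1\le\tfrac12e^{-j/2}+\frac{D+1}{j}\le\frac{D+2}{j}<\gep. \qedhere
\]
\end{proof}

\section{Covered walks: proof of Theorem \ref{th:covered}}\label{sec:covered}

\subsection{The entropy inequality}
The next lemma is the heart of the proof. Until Section \ref{sec:color} it is applied only to independent variables, for which $M=1$.

\begin{lemma}\label{le:jensen}
Let $X\in V_n$ and $\xi\in\cG$ be random variables with laws $\nu$ and $q$, such that $\bbP(X=y,\xi=g)\le M\nu(y)q(g)$ for all $y$ and $g$. If $f\ge\sqrt q$ is finitely supported, then
\[
H(\xi X)\ \ge\ H(X)+H(\xi)-2\log\Big(M\big(\sigma_n(f)+\|f\|_1\,\alpha(\nu)\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $\nu'$ be the law of $\xi X$ and let $W=\sqrt{\nu'(\xi X)/(\nu(X)q(\xi))}$. By Jensen's inequality,
\[
H(X)+H(\xi)-H(\xi X)=2\,\bbE[\log W]\le2\log\bbE[W].
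\]
Since $\sqrt{\nu'}$ is a unit vector,
\[
\bbE[W]\le M\sum_{y,g}\sqrt{q(g)\nu(y)\nu'(gy)}\le M\big\langle S_n(f)\sqrt\nu,\sqrt{\nu'}\big\rangle\le M\|S_n(f)\sqrt\nu\|_2 .
\]
The component of $\sqrt\nu$ in $\ind^\perp$ contributes at most $\sigma_n(f)$ to the last norm, and its constant component contributes $\|f\|_1\alpha(\nu)$.
\end{proof}

\subsection{A criterion for cutoff}

\begin{proposition}\label{prop:criterion}
The walk driven by $\bp$ has cutoff at the entropic time if the following two conditions hold.
\begin{itemize}
\item[(i)] For some $s\ge1$, we have $\limsup_n\sigma_n(\bp^{(s)})<1$.
\item[(ii)] For every $\delta>0$, there are $k\ge1$ and a finitely supported $f\ge\sqrt{\bp^{(k)}}$ such that $\limsup_n\sigma_n(f)<e^{\delta k}$.
\end{itemize}
\end{proposition}

\begin{proof}
After replacing $s$ by a multiple, we have $\|S_n(\bp)^s-\Pi\|=\sigma_n(\bp^{(s)})\le1/e$ for large $n$, so Lemma \ref{le:finish} applies. With $t=0$ it gives $\Tm_n(x,\gep)=O(\log n)$. Lemma \ref{le:lower} then shows that $\fh>0$, and it provides the lower bound.

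For the upper bound, fix $\eta\in(0,1)$. Choose $c\in(0,1/\fh)$ and $\delta>0$ with $c(\fh-2\delta)\ge1-\eta$, and take $k$ and $f$ from (ii). They do not depend on $n$. By Lemma \ref{le:lower}, for large $n$ and all $t\le c\log n$,
\[
\sigma_n(f)+\|f\|_1\alpha(\nu_t)\le e^{\delta k}.
\]
Apply Lemma \ref{le:jensen} to $X_t$ and $\xi=\cX_{t+k}\cX_t^{-1}$. As $H(\xi)\ge k\fh$ by \eqref{eq:h}, we get
\[
H(X_{t+k})\ge H(X_t)+k(\fh-2\delta)\qquad\text{for all }t\le c\log n.
\]
Let $m=\lceil(c\log n)/k\rceil$ and sum over $t=0,k,\dots,(m-1)k$. For large $n$ we find
\begin{equation}\label{eq:full}
H(X_{mk})\ge(1-\eta)\log n\qquad\text{and}\qquad mk\le(\log n)/\fh .
\end{equation}
Lemma \ref{le:finish} now gives $\Tm_n(x,\gep)\le(\log n)/\fh+(s/\gep)(\eta\log n+3)$. Since $s$ does not depend on $\eta$, the proof is complete.
\end{proof}

\subsection{Checking the criterion under rapid decay}

\begin{proof}[Proof of Theorem \ref{th:covered}]
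By strong convergence $\sigma_n(\bp^{(s)})\to\|\lambda(\bp)^s\|$, which is less than one for large $s$ because $\varrho_\bp<1$. This is (i). Let $R$ be the largest word length in $\supp\bp$. The function $f=\sqrt{\bp^{(k)}}$ satisfies $\|f\|_2=1$, so
\begin{equation}\label{eq:RD}
\lim_{n\to\infty}\sigma_n(f)=\|\lambda(f)\|\le C(1+Rk)^C .
\end{equation}
This is less than $e^{\delta k}$ for large $k$, which is (ii).
\end{proof}

\section{Anisotropic walks: proof of Theorem \ref{th:aniso}}\label{sec:aniso}

\subsection{Notation and facts about the tree}
In this section $\cG$ is the group \eqref{eq:free} and $\bp$ satisfies \eqref{eq:nondeg}. Let $\tau_g=\inf\{t\ge 0:\cX_t=g\}$. To reach a reduced word $g=g_{i_\ell}\cdots g_{i_1}$, the walk must visit $g_{i_1}$, $g_{i_2}g_{i_1},\dots$ in turn. With the convention $\theta^\infty=0$, the strong Markov property gives
\begin{equation}\label{eq:mult}
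\bbE[\theta^{\tau_g}]=\prod_{j=1}^\ell\bbE\big[\theta^{\tau_{g_{i_j}}}\big]\quad\text{for }\theta\in(0,1),\qquad\text{and}\qquad\bbP(\tau_g<\infty)=\prod_{j=1}^\ell a_{i_j}.
\end{equation}
We need two more classical facts. The first is due to Haagerup \cite[Lemma 1.4]{Haagerup} for free groups. Since $\cG$ may have generators of order two, we include the proof in Section \ref{sec:haag}.

\begin{lemma}\label{le:haag}
If $f$ is supported on $\{g:|g|=\ell\}$, then $\|\lambda(f)\|\le(\ell+1)\|f\|_2$.
\end{lemma}

\begin{lemma}\label{le:radius}
Every probability vector $\bq$ on $[d]$ which satisfies \eqref{eq:nondeg} has $\varrho_\bq<1$.
\end{lemma}

\begin{proof}
Let $\bar q_i=(q_i+q_{i^*})/2$ and $\kappa=\min_i\bar q_i>0$. The adjacency operator of the $d$-regular tree has norm $2\sqrt{d-1}$ \cite{Kesten}. Hence every complex unit vector $\psi$ satisfies
\[
|\langle\lambda(\bq)\psi,\psi\rangle|\le\langle\lambda(\bq)|\psi|,|\psi|\rangle=\langle\lambda(\bar\bq)|\psi|,|\psi|\rangle\le(1-\kappa d)+2\kappa\sqrt{d-1}<1 .
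\]
The claim follows, as the spectral radius of an operator is at most its numerical radius.
\end{proof}

In particular $\sum_t\bp^{(t)}(\id)<\infty$, so the walk is transient. The product $a_ia_{i^*}$ is the probability of visiting $g_i$ and later returning to $\id$, hence $a_ia_{i^*}<1$ and \eqref{eq:pprime} makes sense. The first visit to $g_i$ can only be made from $\id$, so $a_i>0$ if and only if $p_i>0$. Thus $\bp'$ and $\bp$ have the same support. If $\bp$ is symmetric, it is invariant under the automorphism $g_i\mapsto g_{i^*}$, so $a_i=a_{i^*}$ and $\bp'$ is symmetric. This proves the first assertion of Theorem \ref{th:aniso}.

\subsection{Deducing cutoff from a bounding series}
The assumption \eqref{eq:raman} controls polynomials in $\bp'$, and we look for the function $f$ of Proposition \ref{prop:criterion} among them. It is supplied by the following bound, which is proved in the next subsection.

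\begin{proposition}\label{prop:series}
For every $u\in(0,1)$ there is $\zeta>0$ such that $\zeta\varrho_{\bp'}<1$ and
\[
u^{|g|}\sqrt{\bbP(\tau_g<\infty)}\le\sum_{t\ge0}\zeta^t\,\bp'^{(t)}(g)\qquad\text{for all }g\in\cG .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:aniso}]
We check the conditions of Proposition \ref{prop:criterion}. By \eqref{eq:raman} and Lemma \ref{le:radius}, there is $s$ with $\limsup_n\sigma_n(\bp'^{(s)})<1$. As the supports agree, $\bp^{(s)}\ge\kappa\bp'^{(s)}$ for some $\kappa\in(0,1)$. The difference has total mass $1-\kappa$, so $\sigma_n(\bp^{(s)})\le1-\kappa+\kappa\sigma_n(\bp'^{(s)})$. This gives (i).

Given $\delta>0$, apply Proposition \ref{prop:series} with $u=e^{-\delta/2}$. The function $\bp^{(k)}$ vanishes outside the finite set $\{|g|\le k\}$, and $\bp^{(k)}(g)\le\bbP(\tau_g<\infty)$. Hence, for each $k$, there is a finite $N$ such that
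\[
\sqrt{\bp^{(k)}}\le f:=2e^{\delta k/2}\sum_{t=0}^N\zeta^t\,\bp'^{(t)} .
\]
Whatever the value of $N$,
\[
\limsup_{n\to\infty}\sigma_n(f)\le2e^{\delta k/2}\sum_{t\ge0}\zeta^t\limsup_{n\to\infty}\sigma_n(\bp'^{(t)}).
\]
The last series does not depend on $k$, and it converges by \eqref{eq:raman} since $\zeta\varrho_{\bp'}<1$. So (ii) holds for large $k$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:series}}
Green functions on the tree are products along geodesics (see \cite{GW}). We argue in the opposite direction: we write down a product $\beta$ slightly smaller than $\sqrt{\bbP(\tau_g<\infty)}$, and show that it is a multiple of a Green function of $\bp'$.

\medskip\noindent\emph{Definition of $\beta$.}
Set $b_i=\sqrt{a_i}$. The map $y\mapsto y/(1-y^2b_ib_{i^*})$ is continuous and increasing on $[0,1]$, so it takes the value $u/(1-b_ib_{i^*})$ at a unique point $y_i=y_{i^*}\in[u,1)$. Put $\beta_i=y_ib_i$ and $v_i=uw_i$. Then $v_i=\beta_i/(1-\beta_i\beta_{i^*})$, that is,
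\begin{equation}\label{eq:v}
v_i=\beta_i(1+v_i\beta_{i^*}).
\end{equation}
For a reduced word $g=g_{i_\ell}\cdots g_{i_1}$ let $\beta(g)=\beta_{i_\ell}\cdots\beta_{i_1}$, with $\beta(\id)=1$. By \eqref{eq:mult},
\begin{equation}\label{eq:below}
\beta(g)\ge u^{|g|}\sqrt{\bbP(\tau_g<\infty)} .
\end{equation}

\medskip\noindent\emph{The equation for $\beta$.}
With $z=1+\sum_iv_i\beta_{i^*}$, we have
\begin{equation}\label{eq:green}
z\beta(g)=\ind_{\{g=\id\}}+\sum_{i=1}^dv_i\,\beta(g_i^{-1}g).
\end{equation}
For $g=\id$ this is the definition of $z$. Otherwise write $g=g_jh$ with $|h|=|g|-1$. Each term with $i\ne j$ equals $v_i\beta_{i^*}\beta(g)$, and by \eqref{eq:v} the term $i=j$ equals $v_j\beta(h)=(1+v_j\beta_{j^*})\beta(g)$.

\medskip\noindent\emph{Convolution by $\beta$ is bounded.}
We have $\beta_i^2<a_i$ unless both vanish, and $\bbE[\theta^{\tau_{g_i}}]\to a_i$ as $\theta\uparrow1$. So there is $\theta<1$ with $\beta_i^2\le\bbE[\theta^{\tau_{g_i}}]$ for all $i$. By \eqref{eq:mult},
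\[
\sum_{|g|=\ell}\beta(g)^2\le\sum_{|g|=\ell}\bbE[\theta^{\tau_g}]\le\sum_{|g|=\ell}\ \sum_{t\ge\ell}\theta^t\bp^{(t)}(g)\le\frac{\theta^\ell}{1-\theta}.
\]
By Lemma \ref{le:haag}, the series $B=z\sum_{\ell\ge0}\lambda(\beta\ind_{\{|g|=\ell\}})$ converges in operator norm.

\medskip\noindent\emph{Conclusion.}
Let $\zeta=z^{-1}\sum_iv_i$ and $Q=\zeta\lambda(\bp')$. Since $v_i/z=\zeta p'_i$, equation \eqref{eq:green} reads $B=I+QB$. Iterating,
\[
B=I+Q+\dots+Q^N+Q^{N+1}B\qquad\text{for all }N .
\]
All these operators have nonnegative entries. Squaring gives $B^2\ge(N+1)Q^N$ entrywise, and therefore $\|Q^N\|\le\|B\|^2/(N+1)$. This is less than one for large $N$, so the spectral radius $\zeta\varrho_{\bp'}$ of $Q$ is less than one, and $B=\sum_{t\ge0}Q^t$. Applying both sides to $\ind_{\id}$ yields $z\beta=\sum_t\zeta^t\bp'^{(t)}$. As $z\ge1$, the proposition follows from \eqref{eq:below}. \qed

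\section{Walks with colors}\label{sec:color}

\subsection{Cutoff for colored walks}
Let $\cG$ again be any finitely generated group, and fix a number $r$ of colors. Let $\bp=(p_g)_{g\in\cG}$ be a finitely supported family of $r\times r$ matrices with nonnegative entries. Assume that $P=\sum_gp_g$ is stochastic, irreducible and aperiodic, with invariant law $\mu$. The chain $(\cX_t,U_t)$ on $\cG\times[r]$ starts with $\cX_0=\id$ and jumps from $(h,u)$ to $(gh,v)$ with probability $p_g(u,v)$. Let $\cP$ be its transition operator on $\ell^2(\cG\times[r])$, let $\varrho_\bp$ be the spectral radius of $\cP$, and let $\fh=\lim_kH(\cX_k,U_k)/k$. We check below that this limit exists and does not depend on the initial color.

With $X_t=\cX_tx$, the pair $(X_t,U_t)$ is a Markov chain on $V_n\times[r]$ with invariant law $\pi_n\otimes\mu$, and its mixing time is defined relative to this law. Walks on $n$-lifts of a weighted graph with $r$ vertices are of this form. For random lifts, cutoff was also proved by Conchon--Kerjan \cite{CK}.

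\begin{theorem}[\cite{BL}]\label{th:color}
Assume that $\cG$ has the RD property, that the actions converge strongly, and that $\varrho_\bp<1$. Then $(X_t,U_t)$ has cutoff at the entropic time.
\end{theorem}

\subsection{Proof of Theorem \ref{th:color}}
We run the argument of Section \ref{sec:covered} on the coordinate $X_t$, with a stationary initial color. Write $\bbP_u$ and $H_u$ for probability and entropy when $U_0=u$, and $\bbP$ and $H$ when $U_0$ has law $\mu$. Then $\bbP_u\le M\bbP$, where $M=1/\min_u\mu(u)$. Let $\nu_t$ be the law of $X_t$ under $\bbP$.

\subsubsection{The entropy rate}
Under $\bbP$ the increments of $(\cX_t)$ are stationary. Thus $H(\cX_k)$ is subadditive, and the limit and the infimum in \eqref{eq:h} agree. The average $\sum_v\mu(v)H_v(\cX_k,U_k)$ is within $\log r$ of $H(\cX_k)$. Conditioning on the first $m$ steps gives
\[
H_u(\cX_{m+k},U_{m+k})=\sum_vP^m(u,v)H_v(\cX_k,U_k)+O(m).
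\]
Divide by $k$, and let $k$ and then $m$ tend to infinity. Since $P^m(u,\cdot)\to\mu$, the ratio $H_u(\cX_k,U_k)/k$ converges to the number \eqref{eq:h} for every $u$.

\subsubsection{The spectral gap}
Let $K$ be the transition operator of $(X_t,U_t)$ and let $q_s^{uv}(g)=\bbP_u(\cX_s=g,U_s=v)$. The operators $K^s$ and $\cP^s$ consist of $r^2$ blocks, equal to $S_n(q_s^{uv})$ and $\lambda(q_s^{uv})$ respectively. The corresponding block of $K^s-\Pi$ acts as the scalar $P^s(u,v)-\mu(v)$ on constants and as $S_n(q_s^{uv})$ on $\ind^\perp$. By strong convergence $\sigma_n(q_s^{uv})\to\|\lambda(q_s^{uv})\|\le\|\cP^s\|$, so
\[
\limsup_{n\to\infty}\|K^s-\Pi\|\le\sum_{u,v}\big(|P^s(u,v)-\mu(v)|+\|\cP^s\|\big).
\]
We fix $s$ for which the right-hand side is less than $1/e$. Lemma \ref{le:finish} then applies for large $n$, with $N=nr$.

\subsubsection{The lower bound}
In the proof of Lemma \ref{le:lower}, take for $q$ the law of $\cX_k$ under $\bbP$. Independence was used there only in the law of large numbers for $\log q(\xi_j)$. This law still holds, because $(\xi_j,U_{jk})_{j\ge1}$ is a stationary finite Markov chain, which is irreducible on its support since $P^k$ is irreducible. Hence $\max_{t\le c\log n}\alpha(\nu_t)\to0$ whenever $c\,\fh<1$. The law of $X_t$ under $\bbP_u$ has affinity at most $\sqrt M\alpha(\nu_t)$, and projection onto $V_n$ does not increase total variation distance. So $\Tm_n((x,u),\gep)>c\log n$ for large $n$. As before, Lemma \ref{le:finish} with $t=0$ forces $\fh>0$.

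\subsubsection{The upper bound}
Under $\bbP$, the variable $\xi=\cX_{t+k}\cX_t^{-1}$ has the law $q$ of $\cX_k$, and
\[
\bbP(X_t=y,\xi=g)=\sum_u\bbP(X_t=y,U_t=u)\,\bbP_u(\cX_k=g)\le M\nu_t(y)q(g).
\]
So Lemma \ref{le:jensen} applies with $f=\sqrt q$. This function obeys \eqref{eq:RD}, hence $M\lim_n\sigma_n(f)<e^{\delta k}$ for any $\delta>0$ once $k$ is large. Summing the entropy increments as in the proof of Proposition \ref{prop:criterion}, we obtain \eqref{eq:full} for any given $\eta\in(0,1)$. Conditioning on $U_0$ lowers entropy by at most $\log r$, so
\[
\sum_u\mu(u)\big(\log n-H_u(X_{mk})\big)\le\eta\log n+\log r .
\]
Every term on the left is nonnegative. Therefore, for each $u$,
\[
\log(nr)-H_u(X_{mk},U_{mk})\le M(\eta\log n+\log r)+\log r .
\]
Lemma \ref{le:finish} gives $\Tm_n((x,u),\gep)\le(1/\fh+sM\eta/\gep)\log n+O(1)$, and $\eta$ is arbitrary. \qed

\section{Proof of Lemma \ref{le:haag}}\label{sec:haag}

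We have $(\lambda(f)\psi)(y)=\sum_{gh=y}f(g)\psi(h)$. Write $\lambda(f)=T_0+\dots+T_\ell$, where $T_j$ retains the terms in which exactly $j$ letters of $g$ cancel in the product $gh$. Then $(T_j\psi)(y)=0$ if $|y|<\ell-j$. Otherwise split the reduced word $y$ as $y'y''$ with $|y'|=\ell-j$. The terms retained are those with $g=y'\omega$ and $h=\omega^{-1}y''$, where $|\omega|=j$ and both products are reduced. By the Cauchy--Schwarz inequality,
\[
|(T_j\psi)(y)|^2\le\Bigg(\sum_{\substack{|\omega|=j\\ y'\omega\text{ reduced}}}|f(y'\omega)|^2\Bigg)\Bigg(\sum_{\substack{|\omega|=j\\ \omega^{-1}y''\text{ reduced}}}|\psi(\omega^{-1}y'')|^2\Bigg).
\]
A reduced word has at most one prefix and one suffix of length $j$. So the first factor sums over $y'$ to at most $\|f\|_2^2$, and the second sums over $y''$ to at most $\|\psi\|_2^2$. Hence $\|T_j\|\le\|f\|_2$ for each $j$. \qed

\end{document}
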